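# Minimum triangle partitions: a (6/5+ε)-approximation, and an approximation scheme for lattice polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of partitioning a simple n-gon into the fewest triangles, with arbitrary Steiner points allowed. The best known approximation factor is 5/3, in O(n¹²) time. We obtain 3/2 in O(n⁶) time, 4/3 in O(n¹²) time, and 6/5+ε in polynomial time. For polygons with polynomially bounded integer coordinates we give a polynomial-time approximation scheme.

## 1. Introduction

Let P be a simple polygon with vertices V = {v₀,…,v_{n−1}} in counterclockwise order. Vertices may be collinear, but no angle equals π. Let ρ = ρ(P) be the minimum number of triangles in a partition of P.

**Previous results.** The complexity of computing ρ is open. Asano, Asano and Pinter [3] computed the optimum without Steiner points in O(n³) time. Kleist and Scherzer [2] observed that every vertex of P is a corner in every partition. Thus n/3 ≤ ρ ≤ n−2, and any triangulation is a 3-approximation. They also showed that optimal partitions may need irrational coordinates. Da Fonseca [1] obtained the factor 2 in O(n³) time and the factor 5/3 in O(n¹²) time. To our knowledge, 5/3 is the best previous factor.

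**New results.** Theorem 1 is in the real-RAM model, as in [1].

**Theorem 1.** For every simple polygon one can compute a triangle partition of size at most

- (a) 3ρ/2, in O(n⁶) time;
- (b) 4ρ/3, in O(n¹²) time;
- (c) (6/5+ε)ρ, in n^{O(1/ε⁴)} time, for every ε ∈ (0,1).

**Theorem 2.** If V ⊆ {0,…,N}², then for every ε ∈ (0,1) one can compute a triangle partition of size at most (1+ε)ρ in time (nN)^{O_ε(1)}.

In Theorem 2, ρ is still the optimum over all real Steiner points, and the output coordinates are algebraic numbers of degree O_ε(1). The time is polynomial in N, not in log N. We do not obtain an approximation scheme for unrestricted coordinates.

**Methods and credit.** From [1] we take the idea of keeping part of an optimal partition and retriangulating around it, the use of winding numbers, and the dynamic program of Section 4.1. Counting triangles by flat angles appears in [1, 2]. Our "bars" correspond to the pseudosegments of Aerts and Felsner [4], and the layering in Section 4.2 is in the spirit of Baker [5].

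There are two main new ingredients. The first is a closure process on a planar incidence graph of girth at least six (Section 3). The second is a rounding theorem for lattice polygons (Section 5).

## 2. Preliminaries

An angle of a plane straight-line graph lies between two consecutive edges at a vertex. It is *flat* if it equals π. We use three facts.

**Fact A** [1, Lemma 3]. A bounded face of a connected plane straight-line graph can be partitioned into triangles whose interiors lie in the face and whose angles lie in its non-flat angles. Their number is therefore at most the sum of the non-flat angles divided by π.

**Fact B.** A plane straight-line graph on m points extends to a triangulation of their convex hull. Hence any union of its bounded faces can be partitioned into at most 2m triangles with corners among these points.

**Fact C.** Winding numbers of closed polygonal chains are additive. The boundary of a counterclockwise triangle Δ has winding number 1_Δ, and that of a collinear triple has winding number 0. If the winding numbers of some such triples sum to 1_P almost everywhere, then the nondegenerate ones partition P.

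For a partition T, let G(T) be the connected plane graph whose vertices are the corners of T and whose edges are the pieces of sides between consecutive corners.

We extend G(T) to the *mesh* of T. Whenever a side of a triangle, or an edge of P, carries vertices x₀,…,x_m with m ≥ 2, draw edges x₀x₂,…,x₀x_m as curves next to it. They are drawn inside the triangle or outside P, respectively.

The mesh is a plane multigraph with O(|T|) edges, each of multiplicity at most two. Its outer face is v₀…v_{n−1}. Each bounded face is a triangle of T or a collinear triple. When we speak of lengths, directions or areas, we regard mesh edges as straight segments. No two of these segments cross transversally.

**Lemma 3.** Suppose a planar graph with ν+1 vertices and m edges has positive edge weights of total W, and every cycle has weight at least 6. Then m ≤ ν + W/3.

*Proof.* This is clear for forests. Otherwise there are at least m−ν+1 faces, and the boundary of each contains a cycle. Hence 2W ≥ 6(m−ν). ∎

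## 3. Good partitions with constructible corners

### 3.1 The incidence graph

Fix an optimal partition T and put G = G(T). Every vertex of G has an angle smaller than π, so it has at most one flat angle.

A *bar* is a maximal path of G in which any two consecutive edges bound a flat angle. Flat angles of the outer face count. The bars are segments and partition the edges of G. Each corner is an interior vertex of at most one bar, and each edge of P lies in a bar.

Let I be the bipartite incidence graph between corners and bars. It is connected.

The graph I is planar. To see this, shorten each bar slightly at its ends and bend it past each interior vertex on the flat side. The bars become disjoint curves, which can be joined to their corners by short noncrossing edges and then contracted. Two bars share at most one corner, so I has girth at least six.

For a node set A, let ‖A‖ be the number of edges of I[A]. When I[A] is connected, put c(A) = ‖A‖ − |A| + 1. A bar with d corners has d−1 edges, so Euler's formula for G gives

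c(I) = ρ. (1)

Such a bar accounts for d−2 flat angles, and the outer angles at V sum to (n+2)π. Summing all angles of G therefore gives

ρ = 2|I| − ‖I‖ − n − 2. (2)

A node outside A is *determined by A* if it is a bar with at least two corners in A, or a corner on two non-collinear bars of A. Let A⁺ be A together with all nodes it determines.

Let A_e consist of V and the bars that contain an edge of P. A set is *admissible* if it arises from A_e by repeatedly adding a determined node. Admissible sets induce connected subgraphs. Adding a node with d neighbours in the set increases c by d−1 ≥ 1.

Let A be admissible, let U be its complement, and put u = |U|. A corner in U is *pinched* if it lies on two collinear bars of A. These bars end at it from opposite sides. For each pinched corner, choose one such pair and *mark* the two corresponding edges of I.

Let m be the number of unmarked edges of I with at least one end in U. Define the *loss*

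λ(A) = m − 2u.

By (1),

λ(A) + u + c(A) ≤ ρ. (3)

**Lemma 4.** There is a partition T_A of size at most ρ + λ(A) whose corners all belong to A. Its sides cover every segment between two corners of A on a bar of A.

*Proof.* Let w be the number of pinched corners. On each bar of A, retain its corners in A and the corners joined to it by marked edges. Join consecutive retained corners.

A pinched corner is interior to no bar, since one of its two opposite edges would enter the flat angle. We therefore obtain a plane straight-line graph G′. It is connected and contains ∂P.

Suppose A has q corners and b bars. A bar with d retained corners gives d−2 flat angles of G′, and these numbers d sum to ‖A‖+2w. Each pinched corner has degree two in G′ and gives two further flat angles. So the non-flat angles of the bounded faces sum to at most π times

2(q+w) − (n+2) − (‖A‖+2w−2b) − 2w = 2|A| − ‖A‖ − n − 2 − 2w.

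By (2), this equals ρ + λ(A). Apply Fact A to each bounded face. Pinched corners have only flat angles, so they are not used. ∎

### 3.2 One round of intersections

Let A_v consist of V and all bars containing at least two vertices of P. This set is admissible.

**Lemma 5.** We have λ(A_e⁺) ≤ ρ/2 and λ(A_v⁺⁺) ≤ ρ/3.

*Proof.* In both cases the set has the form A = B⁺. A node of U has at most one neighbour in B, or is a corner with exactly two, which are collinear. In the latter case we mark that pair; the choice of marks does not affect λ.

Call an edge *inner* if it has an end in U and no end in B. Let m₀ count the inner edges. Then m ≤ m₀+u, so λ(A) ≤ m₀−u.

*First bound.* Let S = A∖A_e and s = |S| ≤ c(A). Contract A_e to one vertex a. Keep the inner edges, with weight 1, and one edge from each node of S to a, with weight 2. Delete all other edges.

A cycle avoiding a is a cycle of I. A cycle through a has two edges of weight 2. It also has at least two inner edges, since no kept edge joins two nodes of S. Lemma 3 gives

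m₀ + s ≤ u + s + (m₀+2s)/3.

Thus m₀ ≤ 3u/2+s. By (3), λ(A) ≤ u/2+s ≤ ρ−λ(A).

*Second bound.* The set X = A_v⁺∖A_v consists of corners, and Y = A∖A_v⁺ consists of bars. Put s = |X|+|Y| ≤ c(A). Each bar of Y has at most one neighbour in V, so it has a neighbour in X.

Contract A_v to a vertex a. Keep the inner edges, one edge from each node of X to a, and one edge from each node of Y to X. Give all of them weight 1.

No inner edge meets X. A cycle through a therefore has the form a,x,y,…,y′,x′,a, where y and y′ are distinct bars. Its length is at least six. Lemma 3 gives

m₀ + s ≤ u + s + (m₀+s)/3.

Thus m₀ ≤ 3u/2+s/2. By (3), λ(A) ≤ (u+s)/2 ≤ (ρ−λ(A))/2. ∎

### 3.3 Several rounds

Put A₀ = A_e and A_{j+1} = A_j⁺.

**Lemma 6.** For every k ≥ 1 there is a j < k such that

5λ(A_j) ≤ ρ + ρ/((5/4)^k − 1).

*Proof.* Write c_j = c(A_j), and fix A = A_j. Contract A to a vertex a, and delete the loops and the marked edges. Then delete as few further edges as possible, say x, so that every node of U has at most one edge to a.

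Only nodes of A_{j+1} lose edges in this last step. A node with d neighbours in A loses at most d−1. Hence x ≤ c_{j+1}−c_j.

Give weight 5/2 to the edges at a, of which there are at most u. Give weight 1 to the others. Every cycle has weight at least 6, so Lemma 3 gives

m − x ≤ u + (m − x + 3u/2)/3.

That is, 4m−9u ≤ 4x. By (3), m−u ≤ ρ−c_j. Therefore

5λ(A_j) = (4m−9u) + (m−u) ≤ ρ + 4c_{j+1} − 5c_j.

Let y be the minimum of 4c_{j+1}−5c_j over j < k. If y ≤ 0, we are done. Otherwise c_{j+1}+y ≥ (5/4)(c_j+y) for all j < k. This gives ρ ≥ c_k ≥ y((5/4)^k−1), as required. ∎

## 4. Algorithms

### 4.1 Proof of Theorem 1(a) and (b)

We use a variant of the dynamic program of [1]. For (a), let 𝓛 be the set of lines supporting edges of P. For (b), let 𝓛 be the set of lines through two vertices.

A *terminal* is a pair t = (i,p) of one of two kinds:

- p = v_i;
- p is the intersection of two lines of 𝓛, and v_i lies on one of them with no vertex strictly between v_i and p.

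There are τ = O(|𝓛|²) terminals. Write p_t = p, and let π_t be the polygonal path v₀v₁…v_i p.

A *state* is an ordered pair (s,t) of terminals. Its closed chain is γ(s,t) = π_t − π_s + [p_t,p_s]. A state is a *leaf*, of value 0, in either of two cases:

- its terminals are (i,v_i) and (i+1,v_{i+1}), in either order;
- they are (i,p) and (i,q), with v_i, p, q collinear.

The chain of a leaf has winding number zero.

A state (s,t) may be split into (s,r) and (r,t) if the triple p_s p_r p_t is counterclockwise or collinear. The cost is 1 or 0, respectively. We have

γ(s,t) = γ(s,r) + γ(r,t) + ∂(p_s p_r p_t).

The root state ((0,v₀),(n−1,v_{n−1})) has chain ∂P. By Fact C, any derivation of the root from leaves gives a partition whose size is the cost of the derivation. Knuth's generalization of Dijkstra's algorithm [6] finds a cheapest one in O(τ³) time. This is O(n⁶) for (a) and O(n¹²) for (b).

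By Lemmas 4 and 5, it remains to derive T_A, for A = A_e⁺ or A = A_v⁺⁺ respectively. Call the bars of A_e, respectively A_v, *base bars*, and orient each of them. Every corner q ∉ V of T_A lies on two non-collinear base bars.

If q is interior to a base bar, choose that bar. Otherwise choose any base bar through q. Link q to the nearest vertex v_i of P that precedes it on this bar. If there is none, link it to the nearest one that follows it. Give q the terminal t_q = (i,q). Give each v_i the terminal (i,v_i).

By Lemma 4, each link is a path of G(T_A). Any corner inside a link is interior to the same bar, so it is linked to the same vertex. The links and the mesh edges v₀v₁,…,v_{n−2}v_{n−1} therefore form a spanning tree of the mesh. For each edge xy of this tree, (t_x,t_y) is a leaf state.

The remaining edges form a spanning tree of the dual graph. Root it at the outer face, whose only such edge is v_{n−1}v₀. For a bounded face with counterclockwise boundary x,z,y and parent edge yx, split (t_x,t_y) into (t_x,t_z) and (t_z,t_y). Each of these is a leaf or the state of a child face. This derives the root at cost |T_A|. ∎

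### 4.2 Arbitrary candidate points

For a finite set Z ⊇ V, let ρ_Z be the minimum size of a partition with all corners in Z.

**Lemma 7.** Given Z and ε ∈ (0,1), a partition of size at most (1+ε)ρ_Z can be computed in time |Z|^{O(log(2/ε))}, using only orientation tests on Z.

*Proof.* Take a partition attaining ρ_Z. Triangles meeting ∂P have level 1. The remaining triangles that meet a triangle of level i have level i+1. Let t_i count the triangles of level i, and let s_i count those of level greater than i.

The boundary of the union of these s_i triangles lies in the sides of the level-i triangles. By Fact B, we can replace them by at most 6t_i triangles, each of level at most i+1 and with corners in Z.

Optimality gives s_i ≤ 6t_i = 6(s_{i−1}−s_i). Hence t_i ≤ s_{i−1} ≤ (6/7)^{i−1}ρ_Z. Making the replacement for a suitable i gives a partition T′ of size at most (1+ε)ρ_Z with d = O(log(2/ε)) levels.

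Add to the mesh of T′ a vertex adjacent to V. The resulting planar graph has radius O(d), because any two vertices on the boundary of one triangle are at mesh distance at most 3. A planar graph of radius R has treewidth at most 3R+1 [7]. So the mesh has a rooted binary tree decomposition of width O(d). We may assume each bounded face is assigned to its own leaf, whose bag contains its vertices.

We work with formal sums of directed pairs of points of Z, subject to [q,p] = −[p,q]. For a node y, let γ_y be the sum of the boundaries of the faces assigned below y.

If a pair has an end outside the bag of y, then all or none of the faces containing it lie below y. Its coefficient in γ_y is therefore zero or its coefficient in ∂P. Since γ_y is closed, it is a sum of O(d) paths along ∂P and of mesh edges inside the bag. By planarity, there are O(d) of the latter.

Take as states all closed chains that are sums of this many boundary paths and directed pairs. There are |Z|^{O(d)} states. For each state, maintain the shortest known list of at most 2n triangles whose indicator functions sum to its winding number.

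Initialize the zero chain and the boundaries of counterclockwise or collinear triples. Whenever one state is the sum of two others, try the concatenation of their lists. Each list improves O(n) times, so the process ends in |Z|^{O(d)} time.

By induction over the decomposition, the final list for ∂P has at most |T′| triangles. By Fact C it is a partition. ∎

**Proof of Theorem 1(c).** Start with the points V and the lines supporting edges of P. In each round, simultaneously add all lines through two known points and all intersections of two known lines. After j rounds there are at most n^{2^j} points, and they include the corners of A_j.

Let Z be the point set after k = ⌈log_{5/4}(1+1/ε)⌉ rounds. Lemmas 4 and 6 give ρ_Z ≤ (6/5+ε/5)ρ. Apply Lemma 7 with ε/2. Since 2^k = O(ε^{−3.11}), the time is n^{O(1/ε⁴)}. ∎

## 5. Lattice polygons

**Theorem 8.** For every ε ∈ (0,1) there is a computable constant D with the following property. If V ⊆ {0,…,N}², then P has a partition of size at most (1+ε)ρ in which every coordinate is a root of a nonzero integer polynomial of degree at most D, with coefficients at most (nN)^D in absolute value.

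Theorem 2 follows by applying Lemma 7 to the set of all points with such coordinates. There are (nN)^{O_ε(1)} of them, and orientation tests on them take polynomial time [9].

Since n ≤ 3ρ, it suffices to find such a partition of size ρ+O(εn). The plan is as follows. We keep the triangles of non-negligible area in an optimal partition T and split most of them into groups of bounded size. We move each group to algebraic coordinates, turning its near-incidences into exact ones. Finally we fill the uncovered region with O(εn) triangles. The main difficulty is that many groups may meet near one point.

Below, O(·) hides absolute constants. Corners are counted with multiplicity: each corner belongs to one triangle, and we use the same symbol for its position.

### 5.1 Scales

Scale P by 1/(2N), so that its diameter is less than 1. Let α₀ = (nN)^{−c} for a large absolute integer c.

For α ≤ α₀ we have n ≤ α^{−1/2}. Moreover, the distance from a vertex to a non-incident edge is at least √α, and so is the absolute sine of every angle of P. Consequently:

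> Two points of P at distance s ≤ α are joined in P by a path of length at most s/α. (4)

Indeed, if their segment leaves P, its first and last points on ∂P lie on adjacent edges. We detour through the common vertex of these edges.

Put k = ⌈1/ε⌉, K₀ = 1 and K_{i+1} = k⁴K_i². For a corner x, let d_i(x) be the radius of the smallest closed disk about x that contains K_i corners, or ∞ if there is none.

Let C be a large integer depending only on ε, to be fixed in Section 5.4. Put α_{j+1} = α_j^C. Consider the lengths of the mesh edges, the areas of the bounded mesh faces, and the numbers d_i(x) for i ≤ k. There are O(kn) such numbers.

For some j < kK_k, only O(n/K_k) of them lie in (α_{j+1},α_j). Call these numbers *ambiguous*, and put

α = α_j,  r = α^C,  ζ = √r.

Choose i < k such that at most 3n/k corners satisfy d_i(x) ≤ r < d_{i+1}(x). Put K = K_i and K′ = K_{i+1}. A corner is *light* if d_i(x) ≥ α, and *dense* if d_{i+1}(x) ≤ r. All but O(εn) corners are light or dense.

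Choose a maximal set of dense corners at pairwise distances greater than 2r, and call their positions *sites*. There are at most 3n/K′ sites. Every dense corner is within 2r of one.

A bounded mesh face is:

- *fat* if its area is at least α;
- *thin* if its area is at most r and none of its edge lengths is ambiguous;
- *bad* otherwise.

There are O(n/K′) bad faces. Fat faces are triangles of T. Their sides, their altitudes and the sines of their angles are all at least 2α.

**Lemma 9.** For any point z and any s > 0, at most two fat triangles come within s of z while having no corner within s/α² of z.

*Proof.* The disk of radius s/(10α) about z meets at most one side of such a triangle. Otherwise the common corner of two sides would be too close to z. So the triangle covers more than a third of this disk. ∎

### 5.2 Pairing the ends of sides

Direct the boundary of every mesh face, including the outer face, so that the face is on the left. An edge is *long* if its length is at least α.

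A *flag* consists of a face, a long edge of that face, and one end of that edge. The end is its *base*, and its *direction* points from the base along the edge. It is a *head* or a *tail* according to the orientation. Flags of fat faces and of the outer face are *solid*.

Every flag has an *external mate* across its edge, with the same base and direction. Flags of thin faces also get *internal mates*. A thin face has zero, two or three long edges.

- With two long edges, mate the flags at their common vertex, and mate the two remaining flags. Mated bases differ by at most r, and mated directions by O(r/α).
- With three long edges, mate the two flags at each vertex. Two angles are O(r/α²). The third is π−O(r/α²), and we call it a *cap*.

Mates always consist of a head and a tail.

Starting from a solid flag, follow external and internal mates alternately. The path ends at another solid flag or at a flag of a bad face. This pairs all but O(n/K′) solid flags, heads with tails.

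Paths have O(n) steps. So, up to an error O(nr/α²), paired flags have the same base and either the same or opposite directions. We call the pair *straight* or *reversed* accordingly. Even O(n) such errors sum to less than ζ.

**Lemma 10.** At most two reversed pairs have a base in any given disk of radius α³.

*Proof.* The path of such a pair passes through a cap. The edge opposite the cap passes within O(ζ) of the disk and extends at least α/2 in both directions. It is parallel to the flags up to O(ζ).

Mesh edges do not cross, so all these edges are parallel up to O(α²). Among three such pairs, two tail flags would therefore have directions within O(α²) and bases within O(α³).

Each solid tail flag has on its left a sector of radius α and angle α inside its face. The two sectors overlap, so they belong to the same face. Distinct vertices of that face are at least 2α apart. The two flags are thus equal, a contradiction. ∎

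Link two corners of fat triangles if they carry the flags of a straight pair. Each corner has one head and one tail, so the components are paths and cycles. Delete one link from each cycle, and call the resulting paths *fans*.

The corners of a fan lie within ζ of each other. Their angles follow one another counterclockwise, up to a total error ζ.

A *hub* is a fan containing a dense corner. The corners of hubs are *heavy*. Heavy corners lie within 2ζ of a site, and no corner within α/2 of a site is light.

Comparing the areas of sectors of radius α shows that the fat corners within 2ζ of a site have total angle less than 7. In particular, at most one hub near a site came from a cycle.

The first tail flag of any other hub is unpaired, or is paired with a flag of the outer face, or is in a reversed pair. The last two cases occur O(1) times per site. Hence **there are O(n/K′) hubs**.

### 5.3 Groups

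From now on we keep only fat triangles. Discard every fat triangle that

1. has a corner that is neither light nor heavy; or
2. has a corner that is the first or last corner of a hub; or
3. comes within α⁵ of some site but has no corner within α³ of that site.

By the counts above and Lemma 9, this discards O(εn) triangles. The hubs remain as defined, including the corners of discarded triangles.

At each heavy corner of a remaining triangle Δ, cut off the isosceles tip with legs α⁶. What is left is the *core* of Δ. It is a convex polygon with at most six vertices, at distance at least α⁷ from the heavy corners of Δ.

Put δ = α¹⁰. The *region* of Δ is the set of points reachable from its core by a path in P of length at most δ.

Any point z is within 2δ of at most K+2 cores. Indeed, by Lemma 9, all but two of the corresponding triangles have a corner within 2α⁸ of z. These corners are too close to their cores to be heavy. They are therefore light, so there are fewer than K of them.

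The distance between two cores is attained at a vertex of one of them. It follows that any t regions have O(Kt) intersecting pairs.

Matoušek [8] proved that an intersection graph of path-connected plane sets with m edges has a 2/3-balanced vertex separator of size O(√m log m). We use only the bound O(m^{2/3}). Apply it recursively until all components have size at most M = k³K².

Splitting a component of size t costs O(K^{2/3}t^{−1/3}) per member, and sizes decrease geometrically. So the separators contain O(nK^{2/3}M^{−1/3}) = O(εn) triangles in total. Discard these triangles, and call the remaining components *groups*. The region of a group is the union of its members' regions. These regions are connected and pairwise disjoint.

> If a flag of a group is paired with a flag of a remaining triangle, that triangle is in the same group. If it is paired with a flag of the outer face, the region of the group meets ∂P. (5)

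At light corners, (5) follows from (4), because light corners belong to the cores. At a heavy corner, the pair is straight and joins two fat triangles, by rule 2. We then apply (4) to the points at distance α along the two flags.

**Remove all groups whose regions miss ∂P.** There may be many of them, but by (5) this breaks no pair involving another group or the outer face.

A group is *attached* to a hub if one of its triangles has a corner in that hub. Its *interval* is the subpath of the hub from its first such corner to its last.

**Lemma 11.** By discarding groups with O(εn) triangles in total, we can ensure the following. Each group is attached to at most one hub. The intervals of different groups are disjoint. Each interval has total angle at most 1.

*Proof.* For each hub with an attached group, draw a *comb*. It consists of an arc and some spokes. The arc has radius α⁸, is centred at the hub's first corner, and runs from the first angle bisector to the last. For each corner that belongs to a group, a spoke runs outward along its bisector, from the arc until it reaches the region of its triangle.

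Consider a point of the arc between two consecutive bisectors. The two corresponding triangles cover the disk of radius 6δ about it, except for area O(ζ). Any other fat triangle, or the exterior of P, that came within 3δ of the point would occupy area Ω(αδ²) of this disk. So none does. Points of a spoke lie at depth Ω(α⁹) inside their triangle.

The combs are therefore disjoint trees inside P. They meet the regions only at the ends of their spokes.

Form the bipartite graph that joins each group to its hubs and to one extra node representing the exterior of P. The regions and combs show that it is planar. Groups attached to at least two hubs have degree at least 3. By Euler's formula, their number is at most twice the number of hubs. Discard them.

For each hub, also discard the group h₀ that owns its first spoke. Suppose a spoke of a group h lies between two spokes of a group g, where g differs from h and h₀. Those two spokes, the arc between them, and a path in the region of g form a simple closed curve in P.

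This curve separates the region of h from the region of h₀. But both regions touch the connected exterior of P, a contradiction. So the remaining intervals are disjoint.

Finally, discard the groups whose intervals have angle greater than 1. There are fewer than seven per hub.

We have discarded O(n/K′) groups, containing O(Mn/K′) = O(εn) triangles. ∎

For an attached group g, let its *apex* a_g be the first corner of its interval. Let Λ_g(θ) be the closed cone of directions swept by the interval, widened by θ on both sides. It is convex for θ ≤ 2α.

**Lemma 12.** Let g ≠ h be attached groups with s = |a_g−a_h| ≤ 2α³.

- (i) The cones Λ_g(0) and Λ_h(0) are at angular distance at least 3α/2.
- (ii) If s ≥ ζ^{1/4}, then a_g+Λ_g(α/2) and a_h+Λ_h(α/2) are disjoint.

*Proof.* By rule 2, the hub has a corner just before and a corner just after the interval of g. Call these its *guards*.

By (5), a guard could belong to no group other than g. It does not belong to g, by the definition of the interval. Intervals are disjoint and end at corners of their own groups, so a guard lies in no interval.

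Within distance α of a_g, the triangles of the interval cover a_g+Λ_g(0) up to area O(nζ). Together with the triangles of the guards, they cover a_g+Λ_g(1.9α) in the same sense. The same holds for h.

(i) If this fails, Λ_g(1.9α) and Λ_h(0) share an angle of at least 0.4α. The corresponding sectors overlap in area Ω(α³)−O(αs), which far exceeds nζ. So some triangle occurs in both families. Its two corners involved are less than 2α apart, so they are the same corner. But the interval of h contains neither a guard of g nor a corner of the interval of g.

(ii) Let z be a common point. By (i), z is within O(s/α) = O(α²) of both apexes. We may assume |z−a_g| ≥ s/2.

A disk of radius Θ(αs) about z lies in a_g+Λ_g(α). An Ω(α) fraction of this disk lies in a_h+Λ_h(α/2). The overlap has area Ω(α³s²), which far exceeds nζ when C is large.

So one fat triangle has corners within ζ of both apexes. This is impossible, since 2ζ < s ≤ 2α³. ∎

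### 5.4 Rounding the groups

Call a subset of ℝ^d, with d = O_ε(1), *tame* if it is a Boolean combination of sign conditions on integer polynomials of degree O_ε(1) with coefficients bounded by α^{−O_ε(1)}. The number of polynomials is unrestricted. A point is tame if its singleton is. The polygon P is tame.

We use effective quantifier elimination [9, Theorem 14.16]. For a bounded number of variables and bounded input degree, it produces polynomials of bounded degree, and their coefficient bit sizes grow by at most a constant factor. These bounds do not depend on the number of input polynomials.

Thus tame sets are closed under arbitrary finite Boolean combinations and under a bounded number of quantifiers. There are two consequences.

- **(T1)** If a tame subset of ℝ contains all sufficiently small positive numbers, it contains (0,α^q] for an integer q = O_ε(1). This follows from Cauchy's lower bound on nonzero roots.
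- **(T2)** A nonempty tame set contains a tame point. Project it to one coordinate, choose a tame number in the projection, and continue in the fibre. The number can be taken to be 0, a root of a defining polynomial, a midpoint of two roots, or a root ±1.

We nest these operations O_ε(1) times, uniformly over all groups. No defining formula will involve r or ζ, so the implied constants do not depend on C.

**Exact placements.** A *placement* of a group assigns new positions to its corners so that its triangles are counterclockwise, have area at least α, lie in P, and have disjoint interiors. The flags of the outer face stay fixed. Placements form a compact tame set.

The *defect* of a placement is the maximum of the following quantities:

- the distances between its heavy corners;
- for each pair of flags within the group, or between the group and the outer face, the distance between the two bases;
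- for each such pair, the absolute determinant of the two edge vectors.

A placement is *exact* if its defect is zero. The original placement has defect at most ζ.

Round the original corners to the grid α¹³ℤ². Let S_g be the set of exact placements of g in which every corner is within α¹²/2 of its grid point. This set is compact and tame. Its placements move each corner by at most α¹².

For an attached group g, let Y_g ⊂ ℝ² be the set of possible common positions of its heavy corners in S_g. It is also compact and tame.

Let Γ be the union of the boundaries of the sets Y_g. It is a compact semialgebraic set of dimension at most one.

Let F be the set of points of Γ at which Γ is not locally a C¹ curve, or at which membership in some Y_g is not locally constant along Γ. By semialgebraic cell decomposition, F is finite. Both conditions are first-order, so Γ and F are tame.

**A second choice of scale.** By (T1), choose a tame power β₀ ≤ α¹³ of α with two properties. Distinct points of F are more than β₀ apart. A point of F within β₀ of some Y_g belongs to that Y_g.

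Given β_i, choose a tame power η_i ≤ β_i⁴ of α with the following property:

> If z ∈ Γ and dist(z,F) ≥ β_i/2, then the part of Γ within 2√η_i of z is contained in or disjoint from each Y_g. Any two chords of this part make an angle whose sine is at most α/10. (6)

By compactness, (6) holds for all sufficiently small η_i, so (T1) applies. Put β_{i+1} = η_i³, for i < k.

Again by compactness, every placement of sufficiently small defect is within β_k of an exact placement. By (T1), defect at most α^q suffices, for some q = O_ε(1).

**We now fix C** so large that ζ ≤ α^q and ζ^{1/4} ≤ β_k. This choice depends only on ε. It follows that every S_g is nonempty, and that dist(a_g,Y_g) ≤ β_k for every attached group.

For some i < k, the attached groups with dist(a_g,F) or dist(a_g,Γ) in (β_{i+1},β_i) contain at most 2n/k triangles. Discard them, leaving Γ and F unchanged. Put β = β_i and η = η_i.

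**New apexes.** In every closed square of the grid ηℤ² that meets Γ, choose a tame point of Γ. Call these the *net points*.

Choose a vector ξ with |ξ| ≤ η such that, for every g, the point a_g+ξ is more than η² from every bisector of two net points within 10η of a_g. There are O(n) such conditions, and each excludes area O(η³). So ξ exists.

Each attached group has one of three types. In each case we choose a tame point b_g ∈ Y_g with |b_g−a_g| ≤ 4η. Recall that dist(a_g,Y_g) ≤ η³.

- **Type 0: dist(a_g,F) ≤ η³.** Let b_g be the nearest point of F. It lies in Y_g by the choice of β₀.
- **Type 1: dist(a_g,F) ≥ β and dist(a_g,Γ) ≤ η³.** Let b_g be the net point nearest to a_g+ξ. If b_g were outside Y_g, the boundary of Y_g would have a point within 4η of a_g. That point lies in Γ∩Y_g, contradicting (6).
- **Type 2: dist(a_g,Γ) ≥ β.** The open disk of radius β about a_g lies in Y_g. Choose a unit vector w ∈ Λ_g(0), and let b_g be a point of η²ℤ² nearest to a_g+ηw.

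By (T2), choose a tame placement in S_g for every group. For an attached group, choose it with the heavy corners at b_g. We call the resulting triangles *new*.

### 5.5 The new triangles do not overlap

The *new wedge* of an attached group is b_g+Λ_g(α/4). Side directions have changed by O(α¹¹). So this wedge contains every new triangle of g that has a heavy corner.

**Lemma 13.** If g ≠ h are attached and |a_g−a_h| ≤ 2α³, then their new wedges have disjoint interiors.

*Proof.* Put s = |a_g−a_h|. If b_g = b_h, apply Lemma 12(i).

The claim also holds under the following condition:

> s > η², and the vectors b_h−b_g and a_h−a_g make an angle of at most α/4. (7)

Indeed, the orientation-preserving similarity taking (b_g,b_h) to (a_g,a_h) then rotates by at most α/4. It maps the new wedges into the disjoint wedges of Lemma 12(ii).

If s ≥ √η, then (7) holds, because each apex moved by at most 4η. So assume s < √η. The two groups then have the same type.

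*Type 0.* Here b_g = b_h, by the choice of β₀.

*Type 1.* If s ≤ η², then b_g = b_h by the choice of ξ. Suppose instead that s > η² and b_g ≠ b_h.

The vector a_h−a_g is within angle O(η) of a nearby chord of Γ. The vector b_h−b_g is itself such a chord. By (6), the two vectors span lines at angle at most α/4.

Adding the two nearest-point inequalities for a_g+ξ and a_h+ξ gives ⟨b_h−b_g, a_h−a_g⟩ ≥ 0. Hence (7) holds.

*Type 2.* For every point a within η² of a_g, we have b_g−a ∈ Λ_g(α/4). So the new wedge of g lies in a+Λ_g(α/4). The same holds for h.

If s > η², take for a each group's own apex and apply Lemma 12(ii). Otherwise take a = a_g for both groups and apply Lemma 12(i). ∎

New triangles in the same group have disjoint interiors by definition. Suppose that new triangles from different groups g and h overlap. Their originals Δ and Δ′ then contain points at distance at most 2α¹². By (4), these points cannot both lie in the cores.

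So one of the points, say the one in Δ, is within α⁶ of a heavy corner of Δ. That corner is within 2ζ of a site, so Δ′ comes within α⁵ of this site. By rule 3, Δ′ has a corner within α³ of the site. This corner is not light, so it is heavy.

Thus |a_g−a_h| ≤ 2α³, and both new triangles lie in their groups' new wedges. This contradicts Lemma 13.

We have obtained at most ρ interior-disjoint triangles in P, all with tame corners.

### 5.6 Filling the gaps

Call the new triangles and the exterior of P *pieces*. They inherit their flags and the pairing. A flag of a piece is *loose* if it has no partner on a piece.

A loose flag was unpaired from the start, or its partner belonged to one of the O(εn) discarded triangles. By (5), removing the groups that miss ∂P created no loose flags. So the set W of bases of loose flags has size O(εn).

By (5) and exactness, every other flag now has exactly the same base as its partner. Their directions are exactly equal for a straight pair, and exactly opposite for a reversed pair.

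Let z ∉ W. Put f(θ) = 1 if the points near z in direction θ are covered by a piece, and f(θ) = 0 otherwise. As θ increases, the jumps of f are the sum of these contributions:

- +1 in the direction of each tail flag based at z;
- −1 in the direction of each head flag based at z;
- +1 and −1 in two opposite directions, for each side of a piece passing through z.

Straight pairs cancel, and a reversed pair contributes +1 and −1 in opposite directions. Hence f(θ)+f(θ+π) is constant away from the jumps. If f is not constant, this constant is 1, and f jumps along an odd number of lines through z.

Suppose there are at least three such lines. Then no half-disk at z is covered, so no side passes through z. At least three reversed pairs are therefore based at z. Bases moved by at most α¹², so this contradicts Lemma 10.

Thus, near every point outside W, the boundary of the uncovered region is empty or a single straight line. This boundary is therefore a plane straight-line graph with vertices in W. By Fact B, the uncovered region can be partitioned into at most 2|W| = O(εn) triangles with corners in W.

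Together with the new triangles, these form a partition of P of size ρ+O(εn) with tame corners. Each coordinate of a tame point is a root of a nonzero integer polynomial of degree O_ε(1) with coefficients bounded by α^{−O_ε(1)}. Since 1/α = (nN)^{O_ε(1)}, undoing the scaling and adjusting ε proves Theorem 8, and hence Theorem 2. ∎
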